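# Deciding Matched Drawability of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two planar graphs on the same vertex set are *matched drawable* if they have planar straight-line drawings that give every vertex the same $y$-coordinate, with distinct vertices at distinct heights. We determine the complexity of deciding this property. The problem is NP-complete, even for a planar 3-tree and a tree of radius 3. The radius is best possible, since a tree of radius 2 is matched drawable with every planar graph. The problem is also NP-complete for two triangulations. For this case we give an $O(2^n n^2)$-time algorithm and show that time $2^{o(n)}$ would contradict the Exponential Time Hypothesis.

As a consequence, it is NP-complete to decide whether two combinatorial types of 3-polytopes can be realized with a common height function.

## 1 Introduction

Let $G_1$ and $G_2$ be planar graphs on the same vertex set $V$. A *height function* is an injective map $h\colon V\to\mathbb R$. A planar straight-line drawing *realizes* $h$ if every vertex $v$ has $y$-coordinate $h(v)$. A *matched drawing* of $G_1$ and $G_2$ consists of one drawing of each graph, both realizing the same height function. The $x$-coordinates and the embeddings may be chosen independently.

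Di Giacomo, Didimo, van Kreveld, Liotta, and Speckmann [4] introduced matched drawings in 2007 as a way to compare related graphs. When the two drawings are shown side by side, the counterpart of a vertex is found by following a horizontal line. Some pairs of graphs have a matched drawing and others do not. To our knowledge, the complexity of telling them apart has been open since then. We call this decision problem **Matched Drawability**.

**Related work.** Matched drawings relax *simultaneous geometric embeddings* [2], in which the drawings agree in both coordinates. Such embeddings need not exist even for two trees [9], and deciding their existence is NP-hard [6].

Sharing a single coordinate leaves much more freedom. Di Giacomo et al. [4] showed that any two trees are matched drawable. So are a planar graph and an *unlabeled level planar* graph, that is, a graph that realizes every height function. The same holds for a planar graph and a so-called carousel graph. They also found pairs without a matched drawing, including one that consists of a 3-connected planar graph and a tree. Grilli et al. [10] identified further drawable pairs and triples.

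If the height function is part of the input, the two graphs do not interact, and each can be tested in polynomial time [14]. Angelini et al. [1] proved NP-completeness for a simultaneous version of level planarity in which the levels are given and the orders within the levels must agree. Our setting is complementary: the levels have to be found, and nothing else is shared.

**Our contribution.** We settle the complexity of Matched Drawability. Our main result shows that it is hard even when one graph is a tree.

**Theorem 1.** *Matched Drawability is NP-complete, even if $G_1$ is a planar 3-tree and $G_2$ is a tree of radius at most 3. If $G_2$ is a tree of radius at most 2, then a matched drawing exists for every planar graph $G_1$.*

A tree has many embeddings, and the choice among them might seem to be the source of the difficulty. However, the problem stays hard when both embeddings are unique.

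**Theorem 2.** *Matched Drawability is NP-complete for two triangulations.*

Both reductions have linear size. This excludes the subexponential running times that many hard problems on a single planar graph allow, and for triangulations it gives a tight bound.

**Theorem 3.** *For two triangulations on $n$ vertices, Matched Drawability can be decided in $O(2^n n^2)$ time. Under the Exponential Time Hypothesis, neither the case of Theorem 2 nor the hard case of Theorem 1 can be decided in $2^{o(n)}$ time.*

The proof of Theorem 2 also applies to convex polytopes.

**Corollary 4.** *Given two triangulations on the same vertex set, it is NP-complete to decide whether they are the graphs of two convex polytopes in $\mathbb R^3$ whose $z$-coordinates form the same height function.*

Like the counterexamples in [4], our constructions use nested triangles to restrict the heights. A triangle forces *some* corner to lie above its contents, and the choice of that corner will encode a truth value. We have no control over the outer face or over which corner of a triangle is lowest. We therefore arrange a constant number of copies of the formula so that, in every drawing, one of them is in the intended position.

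**Organization.** Section 2 collects the tools we need. Theorems 1 and 2 are proved in Section 3, Theorem 3 in Section 4, and Corollary 4 in Section 5. Section 6 lists open problems.

## 2 Preliminaries

All graphs are simple. Given a height function $h$, we call its highest and its lowest vertex the *extremes*. A vertex is *above* (*below*) a set if it is higher (lower) than every vertex of the set. A graph realizes $h$ if and only if it realizes $-h$.

### 2.1 Monotone Drawings

We use the following theorem to straighten drawings.

**Lemma 5** (Eades et al. [5], Pach and Tóth [18]). *Suppose that $G$ has a planar drawing in which the $y$-coordinates of the vertices form a height function $h$ and every edge is a strictly $y$-monotone curve. Then $G$ has a planar straight-line drawing that realizes $h$.*

Hence realizability depends only on the order that $h$ induces on $V$. It is equivalent to level planarity for this order, which can be tested in polynomial time [14]. A common order is thus a certificate, so **Matched Drawability is in NP**.

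The next two lemmas provide one way to draw a tree and one obstruction to drawing it.

**Lemma 6.** *Let $r$ be the highest vertex of a tree $T$ under $h$. Suppose that each component of $T-r$ has a drawing that realizes $h$ and in which the vertical ray going up from the neighbor of $r$ meets no other point of the drawing. Then $T$ realizes $h$.*

*Proof.* Place the components in disjoint vertical strips. Choose a horizontal line below $r$ and above all other vertices. Draw each edge incident to $r$ along its ray up to this line, and from there straight to $r$. The result is planar with $y$-monotone edges, so Lemma 5 applies. ∎

The obstruction is a variant of a known level non-planar tree pattern; see Healy et al. [11].

**Lemma 7.** *Let a graph contain ten distinct vertices $x$ and $y_j,u_j,d_j$ for $j=1,2,3$, together with the edges $xy_j$, $y_ju_j$, and $y_jd_j$. If every $u_j$ is above $\{x,y_1,y_2,y_3\}$ and every $d_j$ is below this set, then the graph does not realize $h$.*

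*Proof.* Suppose that it does. Choose a horizontal strip whose interior contains $x,y_1,y_2,y_3$ and which contains no $u_j$ or $d_j$. The three paths $d_jy_ju_j$ are disjoint and $y$-monotone, and each crosses the strip. So one of them, say the second, separates the other two within the strip. But the path $y_1xy_3$ lies in the strip, joins the first path to the third, and is disjoint from the second. This is a contradiction. ∎

### 2.2 Triangulations with Prescribed Heights

A *triangulation* is a maximal planar graph with at least four vertices. We call $h$ *bipolar* for a graph if every vertex except the highest has a higher neighbor and every vertex except the lowest has a lower neighbor.

The following characterization is essentially known; see Hong and Nagamochi [12]. For sufficiency we choose barycentric weights that reproduce the given heights, as in Kleist et al. [16]. Chrobak, Goodrich, and Tamassia [3] used a similar idea.

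**Lemma 8.** *A triangulation realizes $h$ if and only if $h$ is bipolar and its extremes are adjacent.*

*Proof.* In a drawing that realizes $h$, both extremes lie on the outer triangle, and its third vertex is adjacent to both. All angles at an inner vertex are smaller than $\pi$, so the vertex has a higher and a lower neighbor.

Conversely, take a face that contains both extremes as the outer face, and draw it as a triangle with the prescribed heights. For every inner vertex $v$, the value $h(v)$ lies strictly between the smallest and the largest height of a neighbor. So there are weights $\lambda_{vu}>0$, one for each neighbor $u$, with
$$\sum_u\lambda_{vu}=1\qquad\text{and}\qquad\sum_u\lambda_{vu}h(u)=h(v).$$
We use Floater's generalization of Tutte's theorem [7, 8]. It states that, for any positive weights summing to 1 at each inner vertex, the equations $p_v=\sum_u\lambda_{vu}p_u$ for the inner vertices have a unique solution, and that this solution is a planar straight-line drawing. By uniqueness, its $y$-coordinates are given by $h$. ∎

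Our only tool for restricting heights is the following observation.

**Lemma 9.** *Let $h$ be bipolar, and let $U$ be a nonempty vertex set that contains neither extreme. Among the vertices outside $U$ that have a neighbor in $U$, one is above $U$ and one is below $U$.*

*Proof.* The highest vertex of $U$ has a higher neighbor, and the lowest vertex of $U$ has a lower neighbor. ∎

We build our graphs by inserting vertices into faces. To *stack* a vertex into a triangular face is to insert it and join it to the three corners. The graphs obtained from $K_4$ by stacking are the *planar 3-trees*.

Suppose that a triangle $\Delta$ is a face at some stage of a construction. The vertices later inserted into this face are *inside* $\Delta$. This notion refers to the construction, and not to any particular drawing. We call $\Delta$ *tame* for $h$ if neither extreme is inside it. Any triangle created within a tame face is tame as well. Lemma 9 gives:

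**Corollary 10.** *If $h$ is bipolar and $\Delta$ is tame, then the highest corner of $\Delta$ is above all vertices inside $\Delta$, and the lowest corner is below all of them.*

### 2.3 Formulas and Selections

We reduce from 3-SAT. Let the input have $c\ge1$ clauses, each with three literals.

First we apply Tovey's transformation [19]. If a variable occurs $k$ times, replace its occurrences by new variables $\xi_1,\dots,\xi_k$ and add the clauses $\lnot\xi_i\lor\xi_{i+1}$, with indices modulo $k$. The resulting formula $\varphi$ is satisfiable if and only if the input is. It has $\kappa=4c$ clauses, each of size two or three. Every variable occurs twice with one sign and once with the opposite sign.

From now on, each *occurrence* of a literal in $\varphi$ is a separate symbol, and a clause is the set of its occurrences. We form a sequence $Z=(z_1,\dots,z_m)$ of $m=O(c)$ distinct symbols as follows.

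1. For each variable, list its three occurrences, with the one of the opposite sign in the middle. Then append a new symbol as a separator.
2. For each clause of size two, append two new symbols, called its *padding pair*.

The last symbol $z_m$ is not an occurrence. Two occurrences are consecutive in $Z$ if and only if they are opposite literals of the same variable.

A *selection* is a set of occurrences that meets every clause and contains no two consecutive symbols of $Z$. The previous remark gives:

**Observation 11.** *The formula $\varphi$ is satisfiable if and only if it has a selection. In that case it has a selection with exactly one occurrence from each clause.*

## 3 Hardness of Matched Drawability

We begin with a small pair that has no matched drawing. We then introduce the gadget common to both reductions, use it for two triangulations, and finally extend the construction to a planar 3-tree and a tree.

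### 3.1 A Simple Case: A Pair without a Matched Drawing

Take six disjoint concentric triangles $D_1,\dots,D_6$ and triangulate the annuli between consecutive ones. Stack a set $W$ of four vertices into the remaining face bounded by $D_1$, and a set $W'$ of four vertices into the remaining face bounded by $D_6$. This gives a triangulation $G$ on 26 vertices.

Write $W=\{x,y_1,y_2,y_3\}$. For $j=1,2,3$, join $y_j$ to $x$ and to the three vertices of $D_j$. Build a second tree in the same way on $W'$ and $D_6,D_5,D_4$. Connect the two trees by an edge to obtain a tree $T$.

Suppose that $G$ realizes $h$. The extremes are adjacent, and no edge of $G$ joins $W\cup D_1\cup D_2$ to $W'\cup D_6\cup D_5$. So one of these sets, say the first, contains neither extreme. Apply Lemma 9 to $W$, to $W\cup D_1$, and to $W\cup D_1\cup D_2$. It follows that each of $D_1,D_2,D_3$ has a vertex above $W$ and a vertex below $W$. By Lemma 7, $T$ does not realize $h$.

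In the reduction for Theorem 1, the vertices below $W$ will still be forced, while the vertices above $W$ will depend on a truth assignment.

### 3.2 Funnels

Let $sab$ be a face and let $v_1,\dots,v_k$ be new vertices, with $k\geq 2$. Set $v_{-1}=a$ and $v_0=b$. For $i=1,\dots,k$, stack $v_i$ into the face $s\,v_{i-2}v_{i-1}$; this creates the face $s\,v_{i-1}v_i$. We call the result a *funnel* with *pole* $s$. The last face $s\,v_{k-1}v_k$ is its *mouth*.

**Lemma 12.** *Let $h$ be bipolar, let $sab$ be tame, and let $M\neq\emptyset$ be the set of vertices inside the mouth. If $s$ is the lowest corner of $sab$, then for each $1\le i\le k$ at least one of $v_{i-1},v_i$ is above $M$. If $s$ is the highest corner, then at least one of them is below $M$.*

*Proof.* By symmetry, assume that $s$ is lowest. Corollary 10 for $sab$ shows that $s$ is below $M$. The triangle $s\,v_{i-1}v_i$ is tame and $M$ is inside it, so one of its corners is above $M$. This corner is not $s$. ∎

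**The formula gadget.** Let $sat$ be a face and let $W$ be a nonempty set of new vertices, to be specified in each reduction. The *formula gadget* $F(s,a,t)$ is built in two steps.

1. Build a funnel with pole $s$ on a fresh copy of the sequence $Z$, with $z_{-1}=a$ and $z_0=t$.
2. Stack the vertices of $W$ into the mouth one after another, always into the face incident to the edge $sz_m$.

Thus every vertex of $W$ is adjacent to both $s$ and $z_m$.

Given $h$, call a symbol of $Z$ *high* if it is above $W$, and *low* otherwise. Lemma 12 yields the first property of the gadget.

**Corollary 13.** *If $h$ is bipolar, $sat$ is tame, and $s$ is its lowest corner, then no two consecutive symbols of $Z$ are low.*

For the converse, let $L$ be a selection. We say that the gadget is *ordered according to $L$* if its heights satisfy
$$s\;<\;L\;<\;W\;<\;Z\setminus L\;<\;t$$
and the heights within $Z\setminus L$ decrease as the index in $Z$ increases. The orders within $L$ and within $W$ are arbitrary, as is the height of $a$.

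**Lemma 14.** *If the gadget is ordered according to a selection $L$, then every vertex of $Z\cup W$ has a lower and a higher neighbor.*

*Proof.* All these vertices are adjacent to the lower vertex $s$. Every vertex of $W$ is adjacent to the higher vertex $z_m$. The vertices $z_1$ and $z_2$ are adjacent to $t$. For $i\ge3$, the vertex $z_i$ is adjacent to $z_{i-1}$ and $z_{i-2}$. At least one of these two is not in $L$, and it is higher than $z_i$. ∎

### 3.3 Two Triangulations

**Overview.** The first graph contains formula gadgets, which prevent two opposite literals from both being low. The second graph has the same vertices and forces a low literal in every clause.

**The clause gadget.** In this subsection, $W$ consists of one vertex $w_C$ for each clause $C$. We describe a second way to fill a face $sat$ with the vertices $Z\cup W$.

Rearrange $Z$ into a sequence $b_1,\dots,b_m$ in which the occurrences of each clause are consecutive. For a clause of size three, put the occurrence with the largest index in $Z$ in the middle. Set $b_0=a$, and for $i=1,\dots,m$ stack $b_i$ into the face $s\,b_{i-1}t$. Now all $b_i$ are adjacent to $s$ and $t$, and every triangle $t\,b_{i-1}b_i$ is a face. Then treat the clauses as follows.

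- If $C$ appears as $p,r$, stack $w_C$ into the face $tpr$.
- If $C$ appears as $p,q,r$, delete the edge $tq$. Insert $w_C$ into the resulting quadrilateral face and join it to $t,p,q,r$.

Different clauses use different faces, and all resulting faces are triangles. The neighbors of $w_C$ are exactly $t$ and the occurrences in $C$.

**Lemma 15.** *Let $L$ be a selection with exactly one occurrence from each clause. If $Z\cup W$ is ordered according to $L$, then each of its vertices has a lower and a higher neighbor in the clause gadget.*

*Proof.* The vertex $w_C$ is adjacent to $t$ and to the occurrence of $C$ in $L$. Every symbol of $Z$ is adjacent to $s$. Every symbol is also adjacent to $t$, except for the middle occurrence $q$ of a clause $C$ that appears as $p,q,r$.

If $q\in L$, then $w_C$ is a higher neighbor of $q$. Otherwise one of $p,r$ is not in $L$. It has a smaller index in $Z$ than $q$, so it is a higher neighbor of $q$. ∎

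**Proof of Theorem 2.** Start with $K_4$ on the vertices $k_1,k_2,k_3,k_4$, and stack a *center* into each of its four faces. Each of the twelve resulting faces has the form $sat$, where $a$ is a center, $s=k_i$, and $t=k_j$ with $i<j$. Give each of these faces its own copy of $Z\cup W$. Fill every face with the formula gadget to obtain $G_1$, and with the clause gadget to obtain $G_2$. These are triangulations on the same set of $O(c)$ vertices, and they can be built in polynomial time.

*Suppose that $\varphi$ is satisfiable.* Let $L$ be a selection with exactly one occurrence from each clause. Set $h(k_i)=i$. Place each center strictly between the lowest and the highest corner of its face of $K_4$. Order each copy of $Z\cup W$ according to $L$, keeping all heights distinct.

The extremes are $k_1$ and $k_4$, and they are adjacent. The vertices $k_2,k_3$ and the centers have lower and higher neighbors in $K_4$. By Lemmas 14 and 15, so do all other vertices, in both graphs. Hence $h$ is bipolar for both graphs, and Lemma 8 gives a matched drawing.

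*Suppose that some $h$ is bipolar for both graphs.* By Lemma 8, this holds whenever a matched drawing exists. The extremes are inside at most two faces of $K_4$, so some face is tame. The same vertices are inside it in both graphs.

By Corollary 10, the center $a$ of this face lies between its lowest and its highest corner. Consider the face $sat$ formed by $a$ and these two corners. After replacing $h$ by $-h$ if necessary, $s$ is its lowest corner and $t$ its highest.

Let $L$ be the set of low occurrences in the copy of $Z$ inside $sat$. By Corollary 13, applied to $G_1$, no two of them are consecutive. Now let $C$ be a clause. The vertex $w_C$ is not an extreme, so it has a lower neighbor in $G_2$. This neighbor is not $t$, by Corollary 10. It is therefore an occurrence in $C$, and it is low. Thus $L$ is a selection, and $\varphi$ is satisfiable by Observation 11.

Membership in NP was shown in Section 2.1. ∎

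### 3.4 A Planar 3-Tree and a Tree

**Overview.** We replace the clause gadget by the tree from Lemma 7. Each of its three branches receives one literal of the clause, so that a violated clause supplies three vertices above $W$. The three vertices below $W$ come from a second funnel. It surrounds the formula gadget and is used upside down.

In this subsection, $W$ consists of four vertices $x_C,y_{C,1},y_{C,2},y_{C,3}$ for each clause $C$.

**The planar 3-tree.** Let $N=12\kappa$. Start with $K_4$ on $k_1,\dots,k_4$, and process each of its faces $k_ik_jk_l$, where $i<j<l$, in three steps.

1. Stack a vertex $e$ into $k_ik_jk_l$.
2. For each $t\in\{k_j,k_l\}$, build a funnel with pole $t$ in the face $t\,k_i\,e$, on new vertices $a_1,\dots,a_N$, with $a_{-1}=k_i$ and $a_0=e$. We call it an *outer funnel*. Its pairs $\{a_{2g-1},a_{2g}\}$, for $1\le g\le6\kappa$, are its *anchor pairs*.
3. In each outer funnel, stack a vertex $f$ into the mouth $t\,a_{N-1}a_N$. For each $s\in\{a_{N-1},a_N\}$, fill the face $sft$ with a formula gadget $F(s,f,t)$.

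The resulting graph $G$ is obtained by stacking alone, so it is a planar 3-tree. It has eight outer funnels, sixteen formula gadgets, and $O(c)$ vertices.

**The tree.** We define a tree $T$ on the same vertices, rooted at $k_4$. For every formula gadget and every clause $C$:

- $x_C$ is a child of the root, and its children are $y_{C,1},y_{C,2},y_{C,3}$.
- The $j$-th occurrence of $C$ in this gadget is a child of $y_{C,j}$. If $C$ has size two, then both vertices of its padding pair are children of $y_{C,3}$.
- Each $y_{C,j}$ has as further children both vertices of one anchor pair of the surrounding outer funnel.

An outer funnel surrounds two formula gadgets, which together contain $6\kappa$ vertices $y_{C,j}$. So we can use every anchor pair exactly once. All remaining vertices become children of the root. The tree $T$ has depth 3.

**Lemma 16.** *If $G$ and $T$ are matched drawable, then $\varphi$ is satisfiable.*

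*Proof.* Let both graphs realize $h$. By Lemma 8, $h$ is bipolar for $G$. We first find a formula gadget that is in the intended position.

Some face $k_ik_jk_l$ of $K_4$ is tame. Only one of its corners has the middle height, so some $t\in\{k_j,k_l\}$ is its highest or its lowest corner. After replacing $h$ by $-h$ if necessary, $t$ is the highest corner. By Corollary 10, $t$ is above everything inside this face. In particular, it is the highest corner of $t\,k_i\,e$.

Consider the outer funnel with pole $t$ in this face. By Lemma 12, each of its anchor pairs has a vertex below everything inside its mouth. The lowest corner $s$ of the mouth is one of $a_{N-1},a_N$, because $t$ is above both. By Corollary 10, $s$ is below $f$. Hence $s$ is the lowest corner of the tame triangle $sft$.

We now work in the gadget $F(s,f,t)$. By Corollary 13, no two consecutive symbols of $Z$ are low. In particular, every padding pair contains a high vertex.

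Suppose that all occurrences of some clause $C$ are high. Then each of $y_{C,1},y_{C,2},y_{C,3}$ has a child above $W$, namely its occurrence or a vertex of the padding pair. Each also has a child below $W$, namely a vertex of its anchor pair. Together with $x_C$, these vertices form the obstruction of Lemma 7, a contradiction.

So the low occurrences form a selection, and $\varphi$ is satisfiable. ∎

**Lemma 17.** *If $\varphi$ is satisfiable, then $G$ and $T$ are matched drawable.*

*Proof.* Let $L$ be a selection. Set $h(k_i)=i$. In each face $k_ik_jk_l$, place $e$ between $k_i$ and $k_j$. In each outer funnel, choose heights with
$$e<a_1<\dots<a_N<f<t.$$
Place the vertices $Z\cup W$ of its two formula gadgets between $f$ and $t$, and order each gadget according to $L$. Within $W$, put each $x_C$ above its three children. Keep all heights distinct.

*The graph $G$ realizes $h$.* The extremes $k_1$ and $k_4$ are adjacent, and $k_2,k_3$ are adjacent to both. The vertex $e$ is adjacent to $k_i$ and $k_j$. Each $a_g$ is adjacent to $a_{g-1}$ and $t$, and $f$ is adjacent to $a_N$ and $t$. Lemma 14 covers all other vertices. So $h$ is bipolar, and Lemma 8 applies.

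*The tree $T$ realizes $h$.* Its root $k_4$ is the highest vertex, so we can use Lemma 6. Components of $T-k_4$ that are single vertices pose no problem. Consider the component of a vertex $x_C$.

Let $y$ be a child of $x_C$ whose occurrence belongs to $L$, and let $y^-$ and $y^+$ be the other two children. All children of $y$ are below $y$. Choose the following $x$-coordinates:

- $0$ for $x_C$ and $y$, and $\pm1$ for $y^\pm$;
- values less than $-1$ for the children of $y^-$, and values greater than $1$ for the children of $y^+$;
- values in $(-\varepsilon,\varepsilon)$ for the children of $y$.

Choose the values for the leaves generically, so that no two edges with a common endpoint overlap.

The edges from $y^\pm$ to their children lie in the regions $|x|>1$, apart from the points $y^\pm$. So they cross nothing. Since $x_C$ is higher than $y$, the parts of the edges $x_Cy^\pm$ at or below the height of $y$ have positive distance from the line $x=0$. For small $\varepsilon>0$, they therefore avoid the edges from $y$ to its children. Hence the drawing is planar. The vertical ray going up from $x_C$ meets no other point of it, so Lemma 6 applies. ∎

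**Proof of Theorem 1.** The graphs $G$ and $T$ can be built in polynomial time. Lemmas 16 and 17 give NP-hardness, and membership in NP was shown in Section 2.1.

It remains to consider a tree $G_2$ in which all vertices are within distance 2 of a vertex $r$. Pairs with at most three vertices are trivial. Otherwise, extend $G_1$ to a triangulation and draw it with $r$ on the outer face. After a generic rotation that makes $r$ the highest vertex, the $y$-coordinates form a height function $h$.

Every component of $G_2-r$ is a star, possibly a single vertex, whose center is adjacent to $r$. Draw the center at $x$-coordinate $0$ and the leaves at generic positive $x$-coordinates, using the heights $h$. By Lemma 6, $G_2$ realizes $h$. ∎

## 4 Bounds on the Running Time

**Proof of Theorem 3.** For the upper bound we use dynamic programming over subsets. By Lemma 8, we must find an order that is bipolar for both triangulations and whose extremes are adjacent in both. There are $O(n)$ choices for its lowest vertex $s$ and its highest vertex $t$.

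Fix $s$ and $t$, and define *good* sets recursively. The set $\{s\}$ is good. If $S$ is good and $v\notin S\cup\{t\}$, then $S\cup\{v\}$ is good provided that, in each of the two graphs, $v$ has a neighbor in $S$ and a neighbor outside $S$.

If $S$ is the set of vertices below $v$, this condition says exactly that $v$ has a lower and a higher neighbor in each graph. So a suitable order exists if and only if $V\setminus\{t\}$ is good. Both graphs have $O(n)$ edges, and thus all extensions of one set can be found in $O(n)$ time. The total time is $O(2^nn^2)$.

For the lower bound, recall that under the Exponential Time Hypothesis, 3-SAT with $c$ clauses cannot be solved in $2^{o(c)}$ time [13]. Both reductions of Section 3 take polynomial time and produce graphs with $O(c)$ vertices. ∎

## 5 Polytopes with a Common Height Function

The possible heights of a 3-polytope are described by a theorem of Mihalisin and Klee [17]. We use the version with prescribed values stated by Kaibel et al. [15, Theorem 2.2]. Its condition on the faces holds automatically for triangulations, and it then reads as follows.

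**Lemma 18.** *Let $G$ be a triangulation and $h$ a height function. There is a convex polytope in $\mathbb R^3$ with graph $G$ and $z$-coordinates $h$ if and only if $h$ is bipolar and $G$ has three internally disjoint increasing paths from the lowest to the highest vertex.*

**Proof of Corollary 4.** The condition in Lemma 18 depends only on the order induced by $h$. It can be tested by a flow computation, so the problem is in NP.

For hardness, take the graphs $G_1$ and $G_2$ from the proof of Theorem 2. We showed there that $\varphi$ is satisfiable whenever some height function is bipolar for both graphs. Conversely, for satisfiable $\varphi$ we constructed such a function with $h(k_i)=i$ and with extremes $k_1$ and $k_4$. Both graphs contain the increasing paths $k_1k_4$, $k_1k_2k_4$, and $k_1k_3k_4$. Lemma 18 then gives the two polytopes. ∎

## 6 Conclusions

Deciding whether two planar graphs can be drawn with a common height function is NP-complete. This holds for two triangulations, and for a planar 3-tree together with a tree of radius 3. The following questions remain open.

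1. Two trees are always matched drawable [4], while a graph of treewidth 3 and a tree already give a hard problem. What is the complexity when both graphs have treewidth at most 2? Our funnels rely on a rigid embedding, which such graphs lack.
2. Are any two outerplanar graphs matched drawable? Are any three trees? Special cases are treated in [10].
3. For arbitrary planar graphs, trying all vertex orders takes $2^{O(n\log n)}$ time. Is there a $2^{O(n)}$-time algorithm, matching the lower bound of Theorem 3?
4. Our constructions have vertices of large degree. Does the problem remain hard for graphs of bounded degree?

## References

[1] P. Angelini, G. Da Lozzo, G. Di Battista, F. Frati, M. Patrignani, and I. Rutter. Beyond level planarity: Cyclic, torus, and simultaneous level planarity. *Theoretical Computer Science* 804, 2020.

[2] P. Brass, E. Cenek, C. A. Duncan, A. Efrat, C. Erten, D. Ismailescu, S. G. Kobourov, A. Lubiw, and J. S. B. Mitchell. On simultaneous planar graph embeddings. *Computational Geometry* 36(2), 2007.

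[3] M. Chrobak, M. T. Goodrich, and R. Tamassia. Convex drawings of graphs in two and three dimensions. In *Proc. Symposium on Computational Geometry*, 1996.

[4] E. Di Giacomo, W. Didimo, M. van Kreveld, G. Liotta, and B. Speckmann. Matched drawings of planar graphs. *Journal of Graph Algorithms and Applications* 13(3):423–445, 2009. Preliminary version in *Proc. Graph Drawing*, 2007.

[5] P. Eades, Q. Feng, X. Lin, and H. Nagamochi. Straight-line drawing algorithms for hierarchical graphs and clustered graphs. *Algorithmica* 44(1), 2006.

[6] A. Estrella-Balderrama, E. Gassner, M. Jünger, M. Percan, M. Schaefer, and M. Schulz. Simultaneous geometric graph embeddings. In *Proc. Graph Drawing*, 2007.

[7] M. S. Floater. Parametrization and smooth approximation of surface triangulations. *Computer Aided Geometric Design* 14(3), 1997.

[8] M. S. Floater. One-to-one piecewise linear mappings over triangulations. *Mathematics of Computation* 72, 2003.

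[9] M. Geyer, M. Kaufmann, and I. Vrt'o. Two trees which are self-intersecting when drawn simultaneously. *Discrete Mathematics* 309(7), 2009.

[10] L. Grilli, S.-H. Hong, G. Liotta, H. Meijer, and S. K. Wismath. Matched drawability of graph pairs and of graph triples. *Computational Geometry* 43, 2010.

[11] P. Healy, A. Kuusik, and S. Leipert. A characterization of level planar graphs. *Discrete Mathematics* 280, 2004.

[12] S.-H. Hong and H. Nagamochi. Convex drawings of hierarchical planar graphs and clustered planar graphs. *Journal of Discrete Algorithms* 8(3), 2010.

[13] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63(4), 2001.

[14] M. Jünger, S. Leipert, and P. Mutzel. Level planarity testing in linear time. In *Proc. Graph Drawing*, 1998.

[15] V. Kaibel, R. Mechtel, M. Sharir, and G. M. Ziegler. The simplex algorithm in dimension three. *SIAM Journal on Computing* 34(2), 2005. arXiv:math/0309351.

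[16] L. Kleist, B. Klemz, A. Lubiw, L. Schlipf, F. Staals, and D. Strash. Convexity-increasing morphs of planar graphs. *Computational Geometry* 84, 2019.

[17] J. Mihalisin and V. Klee. Convex and linear orientations of polytopal graphs. *Discrete & Computational Geometry* 24:421–436, 2000.

[18] J. Pach and G. Tóth. Monotone drawings of planar graphs. *Journal of Graph Theory* 46(1), 2004.

[19] C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics* 8(1), 1984.
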